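\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,array}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sing}{\mathcal S}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}

\title[Global representation of integrable surfaces]{Real forms of complex CMC-immersions and their global Weierstra{\ss} type representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

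\begin{document}
\begin{abstract}
Kobayashi obtained seven classes of integrable surfaces from real forms of the twisted $\mathfrak{sl}(2,\C)$ loop algebra, and constructed them near a base point by the generalized Weierstra{\ss} type representation. We make this construction global. For each class, and on Birkhoff cells of every codimension, we determine the local shape of the set where the loop group factorization fails, and we show that the surface is unbounded near every point of this set. This answers a question of Brander on constant mean curvature surfaces in Minkowski space. The main tool is an exact formula for the Newton polygons of two tau functions. We also classify the real forms of complex extended framings without assuming a normal form: exactly six of the seven real forms of the loop algebra occur.
\end{abstract}
\maketitle

\section{Introduction}
This paper has two aims: to make Kobayashi's unified construction of integrable surfaces \cite{K} global, and to decide which real forms of the twisted loop algebra give rise to surfaces at all.

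A complex constant mean curvature ({\sc CMC}) immersion into $\C^3$ is described by a frame $F(z,w,\lambda)$ in a twisted loop group \cite{DKP}. In \cite[Theorem 3.3]{K}, seven reality conditions on $F$ are shown to produce the surfaces of Table \ref{table}. By \cite[Theorem 4.2]{K}, all seven classes arise from the generalized Weierstra{\ss} type representation, in which one integrates a pair of potentials to loops $C(z)$, $L(w)$ and factorizes $L^{-1}C$. That theorem is local. The factorization exists only on the big Birkhoff cell, so the domain is shrunk to a neighbourhood of the base point \cite[Remark 4.4]{K}. The other cells are indexed by integers $r\neq0$. We call $n=|r|$ the \emph{depth}, and we write $\Sing$ for the set of real points of positive depth.

For surfaces in $\R^3$ it is known that $\Sing$ is empty \cite{DPW,B1}. For spacelike {\sc CMC} surfaces in $\R^{1,2}$, Brander, Rossman and Schmitt \cite{BRS} proved that $\Sing$ is a proper analytic subset. They analysed the first two of their small Iwasawa cells $\mathcal P_1,\mathcal P_2,\dots$, which are those of depth one, and Brander \cite[Section 1.5]{B2} asked what happens on the others. Brander and Svensson \cite{BS} studied timelike {\sc CMC} surfaces at depth one and two. In $H^3$ the factorization holds on two open Iwasawa cells \cite{DIK}, and examples that reach the ideal boundary are given in \cite{BB,BHS}.

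We treat all classes and all depths. Suppose for the moment that the leading coefficients of the potentials do not vanish at a point of depth $n\ge1$; the theorems allow zeros of any order. Theorems \ref{thm:set} and \ref{thm:surf} then give the following.
\begin{itemize}
\item In the cases $(C,1)$ and $(C,4)$, $n$ is odd, and $\Sing$ consists locally of exactly $n$ regular analytic arcs crossing at equal angles. The surface tends to infinity there. In $H^3$ it extends continuously to the whole domain, with $\Sing$ as the preimage of the ideal boundary.
\item In the case $(C,2)$, $n$ is even and the point is isolated in $\Sing$. To leading order the surface is $\re(cz^{1-n})\mathbf v$ with $\mathbf v$ lightlike.
\item In the case $(S,2)$, $\Sing$ consists locally of exactly $n$ curves, asymptotic to $x^{2(n-j)+1}=c_jy^{2j-1}$ for $1\le j\le n$, and the surface is unbounded.
\end{itemize}
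All these depths occur, and in the other three cases $\Sing$ is empty. So the complement of $\Sing$ is the exact domain of the surface. We also treat the parallel {\sc CMC} surfaces, which answers Brander's question (Corollary \ref{cor:BRS}). In the case $(S,2)$ we prove unboundedness but give no asymptotic formula, and our potentials are analytic, as in \cite{K}.

The reality conditions in \cite{K} are normal forms under the full automorphism group of the loop algebra. That group does not preserve the shape of $F^{-1}dF$, so an arbitrary real form needs a separate argument. Theorem \ref{thm:class} supplies it. It turns out that the cases $(S,1)$ and $(S,3)$ come from a single real form, and that one of the seven real forms contains no nondegenerate framing. For related classifications for other affine algebras, see \cite{DFKW,Mc}.

Our tau functions are Toeplitz determinants in the manner of Segal and Wilson \cite{SW}; they were applied to harmonic maps in \cite{DPW}. Their bilinear equation is that of the two-dimensional Toda lattice \cite{UT}. Orders of vanishing along a single flow are classical, see \cite[Section 8]{SW} and \cite{AvM,CK}. The new ingredient is the complete Newton polygon in the two variables $z,w$ (Theorem \ref{thm:newton}), together with the leading terms of the frame (Lemma \ref{lem:frame}).

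Section \ref{sc:pre} fixes the notation, and Section \ref{sc:real} classifies the real forms. In Section \ref{sc:tau} we construct the tau functions and compute their Newton polygons. Section \ref{sc:global} applies this to the integrable surfaces. The standard results that we use are collected in Appendix \ref{app}.

\section{Preliminaries}\label{sc:pre}
In this section we recall the complex construction and the seven reality conditions.

\subsection{The generalized Weierstra{\ss} type representation}
Let $E_{12},E_{21}$ be the matrix units, $\sigma_1=E_{12}+E_{21}$ and $\sigma_3=\diag(1,-1)$. Let $\G$ be the group of holomorphic maps $g:\C^*\to SL(2,\C)$ with $g(-\lambda)=\sigma_3g(\lambda)\sigma_3$. Let $\G_+$ and $\G_-$ be the subgroups of loops holomorphic at $0$ and at $\infty$. The Laurent polynomials in the Lie algebra of $\G$ form a Lie algebra $\mathfrak L$, generated by
\[
e_0=\lambda E_{12},\quad e_1=\lambda E_{21},\quad f_0=\lambda^{-1}E_{21},\quad f_1=\lambda^{-1}E_{12}.
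\]
Here $[e_k,f_l]=(-1)^k\delta_{kl}\sigma_3$. Indices of objects that come in pairs are read modulo $2$.

Let $\mathfrak D=D_1\times D_2$ be a product of simply connected plane domains. Let $C:D_1\to\G$ and $L:D_2\to\G$ be holomorphic, with potentials
\begin{align*}
\eta&:=C^{-1}C_z=a_0f_0+a_1f_1+O(1)&&(\lambda\to0),\\
\xi&:=L^{-1}L_w=b_0e_0+b_1e_1+O(1)&&(\lambda\to\infty).
\end{align*}
No initial condition is imposed. We multiply $C$ and $L$ on the right by diagonal matrices so that $\eta$ and $\xi$ have no $\lambda^0$-term; this does not change the surfaces. In \cite{K}, $a_1b_1$ has no zeros, and $a_0,b_0$ correspond to the Hopf differentials. We assume only that the potentials are \emph{nondegenerate}, that is, $a_0a_1b_0b_1\not\equiv0$. The remaining potentials of \cite{K} are treated in Remark \ref{rem:deg}.

Put $M=L^{-1}C$. A point $P\in\mathfrak D$ has \emph{depth} $n=|r|$ if $M(P)\in\G_-\omega_r\G_+$, see Theorem \ref{thm:birk}. At points of depth zero,
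\begin{gather*}
M=V_-^{-1}\delta V_+,\qquad \delta=\diag(d_0,d_1),\qquad d_0d_1=1,\\
V_+=I+m_0e_0+m_1e_1+O(\lambda^2),\qquad V_-=I+m_0'f_0+m_1'f_1+O(\lambda^{-2}),
\end{gather*}
with $V_\pm\in\G_\pm$. The \emph{complex extended framing} is $F=LV_-^{-1}=C(\delta V_+)^{-1}$. Differentiating both expressions and comparing powers of $\lambda$ gives
\begin{gather}
F^{-1}F_z=\sum_ka_kd_k^{-2}f_k,\qquad F^{-1}F_w=\sum_kb_ke_k-\delta_w\delta^{-1},\label{eq:MC}\\
\begin{gathered}
\partial_z\log d_0=a_0m_0-a_1m_1,\qquad \partial_w\log d_0=b_0m_0'-b_1m_1',\\
\partial_wm_k=-b_kd_k^{-2}.
\end{gathered}\label{eq:m}
\end{gather}
For fixed $\lambda\in\C^*$ we set
\[
\Theta=\lambda F_\lambda F^{-1},\quad \NN=\tfrac12F\sigma_3F^{-1},\quad \Psi_0=\Theta-\NN,\quad \Psi_1=\Theta+\NN .
\]
Up to constant factors, $\Theta$ is the Sym formula for constant Gau{\ss} curvature, $\NN$ is the Gau{\ss} map, and $\Psi_0,\Psi_1$ are the two parallel {\sc CMC} surfaces \cite[Theorem 2.6]{K}.

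\subsection{The seven reality conditions}
With $X^*=\bar X^t$, the semi-linear involutions used in \cite[Section 3]{K} send $X(\lambda)$ to
\begin{gather*}
\mathfrak c_1:-X(-1/\bar\lambda)^*,\qquad \mathfrak c_2:\overline{X(-1/\bar\lambda)},\qquad \mathfrak c_3:-X(1/\bar\lambda)^*,\\
\mathfrak c_4:-\Ad\bigl(\diag(1/\sqrt i,\sqrt i)\bigr)X(i/\bar\lambda)^*,\\
\mathfrak s_1:-X(-\bar\lambda)^*,\qquad \mathfrak s_2:\overline{X(-\bar\lambda)},\qquad \mathfrak s_3:-X(\bar\lambda)^*.
\end{gather*}
We use the same symbols on $\G$. For $\rho=\mathfrak c_j$, the case $(C,j)$, we have $\rho f_k=\varepsilon_ke_{\pi k}$ and $\rho e_k=\varepsilon_kf_{\pi k}$. For $\rho=\mathfrak s_j$, the case $(S,j)$, we have $\rho f_k=\varepsilon_kf_{\pi k}$ and $\rho e_k=\varepsilon_ke_{\pi k}$. The permutation $\pi$ of $\{0,1\}$ and the signs $\varepsilon_k$ can be read from Table \ref{table}.

\begin{table}[ht]
\extrarowheight=1mm
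\begin{tabular}{|c|c|l|l|}\hline
Case&$\rho f_0,\ \rho f_1$&Surfaces \cite{K}&The set $\Sing$\\\hline
$(C,1)$&$e_0,\ e_1$&spacelike in $\R^{1,2}$, $K<0$&equiangular arcs\\
$(C,2)$&$-e_1,\ -e_0$&timelike in $\R^{1,2}$, $K<0$&isolated points\\
$(C,3)$&$-e_0,\ -e_1$&in $\R^3$, $K>0$&empty\\
$(C,4)$&$-e_0,\ e_1$&{\sc CMC} in $H^3$, $|H|<1$&equiangular arcs\\
$(S,1)$&$f_1,\ f_0$&spacelike in $\R^{1,2}$, $K>0$&empty\\
$(S,2)$&$-f_0,\ -f_1$&timelike in $\R^{1,2}$, $K>0$&binomial branches\\
$(S,3)$&$-f_1,\ -f_0$&in $\R^3$, $K<0$&empty\\\hline
\end{tabular}
\medskip
\caption{Integrable surfaces; $K$ is the constant Gau{\ss} curvature.}\label{table}
\end{table}

The surfaces are $i\Theta$ with $|\lambda|=1$ in the cases $(C,1)$--$(C,3)$, and $\Theta$ with $\lambda\in\R^*$ in the cases $(S,j)$. In the case $(C,4)$ the surface is $\varPhi=\frac12\tilde F\Delta\tilde F^*$. Here $\tilde F$ is a diagonal gauge of $F$ with $\rho$-fixed Maurer--Cartan form, and $\Delta$ is a positive diagonal matrix determined by $|\lambda|$. As in \cite{K}, these maps are allowed to have non-immersed points.

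\section{Real forms of complex extended framings}\label{sc:real}
In this section $\rho$ is an arbitrary semi-linear involution of $\mathfrak L$. We say that $\rho$ \emph{carries a surface} if there are a complex extended framing $F$, in any diagonal gauge, and a point with $a_0a_1b_0b_1\ne0$, at which $F^{-1}dF$ takes $\rho$-fixed values on some real tangent $2$-plane. An automorphism of $\mathfrak L$ is \emph{graded} if it is composed of constant diagonal conjugations, rescalings $\lambda\mapsto c\lambda$, and $\Ad\sigma_1$. Graded automorphisms preserve the shape of $F^{-1}dF$.

\begin{Theorem}\label{thm:class}
A semi-linear involution of $\mathfrak L$ carries a surface if and only if it is conjugate by a graded automorphism to one of $\mathfrak c_1,\mathfrak c_2,\mathfrak c_3,\mathfrak c_4,\mathfrak s_1,\mathfrak s_2$. No two of these six are conjugate in this way.
\end{Theorem}
\begin{proof}
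The six involutions carry surfaces by \cite[Theorem 4.2]{K}. Conversely, let $\rho$ carry a surface, and write $F^{-1}dF=U\,dz+V\,dw$ at the given point. Since $\rho$-fixed elements that are independent over $\R$ are independent over $\C$, the plane $\C U+\C V$ is $\rho$-invariant.

By \eqref{eq:aut}, $\rho X=gX^\dagger g^{-1}$ with $X^\dagger(\lambda)=\overline{X(c\bar\lambda^{\pm1})}$. One of $U^\dagger,V^\dagger$, say $U'$, has degrees $-1$ and $0$ in $\lambda$. The other, $V'$, has degrees $0$ and $1$. The coefficients of $\lambda^{-2}$ and $\lambda^2$ in $\det(xU+yV)$ are nonzero multiples of $x^2$ and $y^2$. Therefore
\[
gU'=xUg,\qquad gV'=yVg\qquad\text{for some }x,y\ne0 .
\]
The lowest coefficient of $g$ is diagonal or off-diagonal. By the first equation it intertwines two invertible off-diagonal matrices, so it is invertible. By the second equation the highest coefficient is invertible too. As $\det g$ is a monomial, the lowest and highest degrees of $g$ agree. So we may take $g$ constant.

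Hence there are a permutation $\pi$ and constants $c_k$ such that either $\rho f_k=c_kf_{\pi k}$ and $\rho e_k=c_k^{-1}e_{\pi k}$, or $\rho f_k=c_ke_{\pi k}$ and $\rho e_k=c_k^{-1}f_{\pi k}$. Graded automorphisms exchange the indices, or replace $(f_k,e_k)$ by $(t_kf_k,t_k^{-1}e_k)$ with arbitrary $t_k\in\C^*$.

In the first alternative, $\rho^2=1$ means $\bar c_kc_{\pi k}=1$, and $c_k$ changes to $\bar t_kc_k/t_{\pi k}$. There is one orbit for each $\pi$, giving $\mathfrak s_2$ and $\mathfrak s_1$. In the second, $\rho^2=1$ means $c_{\pi k}=\bar c_k$, and $c_k$ changes to $\bar t_kc_kt_{\pi k}$. For $\pi\ne\mathrm{id}$ there is one orbit, $\mathfrak c_2$. For $\pi=\mathrm{id}$ the invariant is the unordered pair of signs of $c_0,c_1$, giving $\mathfrak c_1,\mathfrak c_3,\mathfrak c_4$.
\end{proof}

The seven isomorphism classes of real forms in \cite[Theorems 2.10, 2.11]{K} are represented by these six and by
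\[
\mathfrak s_0:X(\lambda)\mapsto-\Ad\bigl(\diag(\lambda,\lambda^{-1})\bigr)X(\bar\lambda)^*.
\]
On untwisted loops $\mathfrak s_0$ is given by the formula for $\mathfrak s_3$, and from \cite[Remark 2.12]{K} on that formula is applied to twisted loops. This changes the real form.

\begin{Corollary}
The involutions $\mathfrak s_1$ and $\mathfrak s_3$ are conjugate by $\lambda\mapsto i\lambda$. No involution conjugate to $\mathfrak s_0$ under $\operatorname{Aut}\mathfrak L$ carries a surface.
\end{Corollary}
\begin{proof}
The first claim is seen from Table \ref{table}. Let $X$ be fixed by $\mathfrak s_0$. If $t=\lambda^2$ is real, then $X(\lambda)$ is skew-Hermitian for a definite form, so $\det X\ge0$. By \eqref{eq:aut}, each conjugate of $\mathfrak s_0$ has the same property on some punctured line through $t=0$. But an involution that carries a surface fixes some $xU+yV$ with $x\ne0$. Its determinant has a simple pole at $t=0$, so it is not nonnegative on such a line.
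\end{proof}

Thus the seven classes of surfaces come from six real forms. The classes $(S,1)$ and $(S,3)$ are the real and the imaginary values of $\lambda$ in one associated family.

\section{Tau functions of complex CMC-immersions}\label{sc:tau}
In this section no reality condition is imposed. We use the basis $\epsilon_j$, the projections $\Pi_k$ onto $H_k$ and the Toeplitz operators $T_k$ of Appendix \ref{app}.

\subsection{The bilinear equations}
\begin{Lemma}\label{lem:line}
On every line $w=\mathrm{const}$ or $z=\mathrm{const}$ in $\mathfrak D$, the operator $T_k(M)$ is invertible at some point.
\end{Lemma}
\begin{proof}
Fix $w$, and suppose that $T_k(M)$ is invertible for no $z$. By (F1), on some disc there is a holomorphic $\chi(z)\in H_k\setminus\{0\}$ with $M\chi\in H_k^\perp$. Shrink the disc so that neither $a_0a_1$ nor the first nonzero coefficient of $\chi$, say that of $\epsilon_j$, has a zero. Put $\chi_i=(\partial_z+\eta)^i\chi$. Then $M\chi_i=\partial_z^i(M\chi)\in H_k^\perp$, and $\chi_i$ begins with a nonzero multiple of $\epsilon_{j-i}$.

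Since $j\ge k$, the space $M^{-1}H_k^\perp+H_k$ contains every basis vector, so it is dense. Applying $\Pi_kM$ shows that $T_k(M)$ has dense range. Being Fredholm of index zero, it is invertible, a contradiction. For the other lines use $M(1/\lambda)^t$, whose Toeplitz operator is the transpose of $T_k(M)$.
\end{proof}

Let $F_0,F_1$ be the columns of $F$, at a fixed $\lambda\in\C^*$.

\begin{Proposition}\label{prop:tau}
There are holomorphic functions $\tau_0,\tau_1$ on $\mathfrak D$ such that $\tau_k$ vanishes exactly where $T_k(M)$ is not invertible, and
\begin{gather}
\partial_z\log\tau_k=a_km_k,\qquad\partial_w\log\tau_k=b_km_k',\qquad d_k=\tau_k/\tau_{k+1},\label{eq:dlog}\\
\tau_k\,\partial_z\partial_w\tau_k-\partial_z\tau_k\,\partial_w\tau_k=-a_kb_k\,\tau_{k+1}^2.\label{eq:hirota}
\end{gather}
The vectors $\psi_k=\tau_kF_k$ are holomorphic on $\mathfrak D$, and $\Psi_k$ extends holomorphically to $\{\tau_k\ne0\}$.
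\end{Proposition}
\begin{proof}
Write $\Pi=\Pi_k$ and $T=T_k(M)$. Let $K_1(z)$, $K_2(w)$ be invertible solutions of $K_1'=K_1T_k(\eta)$ and $K_2'=K_2T_k(\xi)$, and put $X=K_2TK_1^{-1}$. Then
\[
X_z=K_2\,\Pi M(1-\Pi)\eta\Pi\,K_1^{-1},\qquad X_w=-K_2\,\Pi\xi(1-\Pi)M\Pi\,K_1^{-1}.
\]
The operator $(1-\Pi)\eta\Pi$ sends $\epsilon_k$ to $a_k\epsilon_{k-1}$, and $\Pi\xi(1-\Pi)$ sends $\epsilon_{k-1}$ to $b_k\epsilon_k$. Both kill all other basis vectors. So $dX$ is of trace class. Choose a constant invertible $J$ such that $XJ-1$ has finite rank at one point. By (F2), $\tau_k=\det(XJ)$ is holomorphic and has the stated zeros. By Lemma \ref{lem:line} it is not identically zero.

At depth zero, $T^{-1}=V_+^{-1}\delta^{-1}\Pi V_-$. Hence
\begin{align*}
\partial_z\log\tau_k&=a_k\langle T^{-1}\Pi M\epsilon_{k-1},\epsilon_k\rangle=a_k\langle V_+^{-1}\Pi V_+\epsilon_{k-1},\epsilon_k\rangle=a_km_k,\\
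\partial_w\log\tau_k&=-b_k\langle MT^{-1}\epsilon_k,\epsilon_{k-1}\rangle=-b_k\langle V_-^{-1}\epsilon_k,\epsilon_{k-1}\rangle=b_km_k'.
\end{align*}
By \eqref{eq:m}, $\tau_0/\tau_1$ is a constant multiple of $d_0$, and we rescale $\tau_1$ to make the constant $1$. The last equation of \eqref{eq:m} then gives \eqref{eq:hirota}.

For the last statement we may assume $|\lambda|<1$, so that evaluation at $\lambda$ is continuous on $H_k$. Indeed, a larger circle in the definition of $H_k$ gives the same factorization, and hence the same $\tau_k$ up to constants. Now
\[
Y:=C\,(T^{-1}\epsilon_k,\ T^{-1}\epsilon_{k+1})=F\,(\epsilon_k,\ \epsilon_{k+1}+m_{k+1}'\epsilon_k).
\]
Since $\tau_kT^{-1}$ is holomorphic, so is $\psi_k$. The matrix $Y$ is holomorphic where $\tau_k\neq0$, has determinant $\pm\lambda^{2k+1}$, and satisfies $\lambda Y_\lambda Y^{-1}=\Psi_k+(k+\frac12)I$.
\end{proof}

\subsection{Newton polygons}
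Fix a point $P$ with $M(P)\in\G_-\omega_r\G_+$ and $n=|r|\ge1$, and centre the coordinates at $P$. For $s>0$ give $z^pw^q$ the weight $p+sq$. For a holomorphic germ, $v_s$ denotes the least weight that occurs, and the \emph{initial form} is the sum of the terms of that weight. Both notions extend to quotients and to vectors. Put
\[
\mu_k=1+\ord_0a_k,\qquad \nu_k=1+\ord_0b_k.
\]
Let $(k_j)_{j\in\Z}$ be the alternating sequence in $\{0,1\}$ with $k_n=1$ if $r>0$, and $k_n=0$ if $r<0$. Define
\begin{align*}
p_j&=\sum_{j<i\le n}(i-j)\mu_{k_i},&q_j&=\sum_{1\le i<j}(j-i)\nu_{k_i}&&(0\le j\le n+1),\\
\alpha_j&=2\sum_{j\le i\le n}\mu_{k_i}-\mu_{k_j},&\beta_{j-1}&=2\sum_{1\le i<j}\nu_{k_i}-\nu_{k_{j-1}}&&(1\le j\le n+1).
\end{align*}
For $1\le j\le n$ we have $\alpha_j=p_{j-1}-p_{j+1}$ and $\beta_j=q_{j+1}-q_{j-1}$, and we put $s_j=\alpha_j/\beta_j$. Then $\infty=:s_0>s_1>\dots>s_n>s_{n+1}:=0$. If $a_0a_1b_0b_1\ne0$ at $P$, then $\alpha_j=2(n-j)+1$ and $\beta_j=2j-1$.

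\begin{Theorem}\label{thm:newton}
The initial forms of the tau functions at $P$ are as follows.
\begin{enumerate}
\item Let $s_j<s<s_{j-1}$ with $1\le j\le n+1$. The initial forms of $\tau_{k_j}$ and $\tau_{k_j+1}$ are nonzero multiples of $z^{p_{j-1}}w^{q_{j-1}}$ and $z^{p_j}w^{q_j}$.
\item Let $s=s_j$ with $1\le j\le n$. The initial forms of $\tau_{k_j}$ and $\tau_{k_j+1}$ are
\[
z^{p_{j+1}}w^{q_{j-1}}(cz^{\alpha_j}+c'w^{\beta_j})\qquad\text{and}\qquad c''z^{p_j}w^{q_j}.
\]
Here $cc'\alpha_j\beta_j=\hat a\hat b\,(c'')^2\ne0$, where $\hat a,\hat b$ are the leading coefficients of $a_{k_j},b_{k_j}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
\emph{Step 1: the shape of the polygons.} Put $\DD\tau=zw(\tau\tau_{zw}-\tau_z\tau_w)$, so that
\begin{equation}\label{eq:D}
\DD\tau_k=-zw\,a_kb_k\,\tau_{k+1}^2.
\end{equation}
For $\phi=\sum_{i=1}^lc_iz^{x_i}w^{y_i}$ we have
\[
\DD\phi=\sum_{i<i'}c_ic_{i'}(x_i-x_{i'})(y_i-y_{i'})\,z^{x_i+x_{i'}}w^{y_i+y_{i'}}.
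\]
Let $\phi$ be an initial form, with $x_1<\dots<x_l$ and all $c_i\neq0$. The terms from the pairs $(1,2)$ and $(l-1,l)$ cannot cancel. So $\DD\phi=0$ exactly when $l=1$, and $\DD\phi$ is a nonzero monomial exactly when $l=2$.

Suppose that the initial form of $\tau_k$ is not a monomial. Then \eqref{eq:D} gives
\[
2v_s(\tau_k)=\mu_k+s\nu_k+2v_s(\tau_{k+1}).
\]
This cannot hold for both values of $k$, so the initial form of $\tau_{k+1}$ is a monomial. By \eqref{eq:D} again, that of $\tau_k$ is a binomial. Its exponents $u,u'$ and the exponent $u''$ of $\tau_{k+1}$ satisfy
\begin{equation}\label{eq:second}
u+u'=2u''+(\mu_k,\nu_k),
\end{equation}
and the coefficients satisfy the relation in (2).

As $s$ decreases from $\infty$ to $0$, we thus meet finitely many edges, say $n'$, one at a time. Let the $j$th belong to $\tau_{k_j'}$. Two successive edges cannot belong to the same function: $u''$ would be the same for both, and by \eqref{eq:second} they would have the same midpoint. So the $k_j'$ alternate.

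If $n'\geq1$, the vertices form a sequence $u_0,\dots,u_{n'+1}$ in which the $j$th edge joins $u_{j-1}$ to $u_{j+1}$, and $u_{j-1}-2u_j+u_{j+1}=(\mu_{k_j'},\nu_{k_j'})$. By Lemma \ref{lem:line}, $u_0,u_1$ lie on the first axis and $u_{n'},u_{n'+1}$ on the second. These conditions have a unique solution, which is $(p_j,q_j)$ formed with $n',k'_j$ in place of $n,k_j$. If $n'=0$, both functions are units.

Let $l_k$ be the order of $\tau_k(z,0)$ at $z=0$. We have shown that $l_{k_1'}-l_{k_1'+1}=\mu_{k_1'}+\dots+\mu_{k_{n'}'}$. So $n'=n$ and $k_j'=k_j$ will follow from
\begin{equation}\label{eq:goal}
l_{k_1}-l_{k_1+1}=\mu_{k_1}+\dots+\mu_{k_n}.
\end{equation}

\emph{Step 2: proof of \eqref{eq:goal}.} Write $M(P)=g_-\omega_rg_+$. Near $z=0$, factorize $g_+C(0)^{-1}C(z)=C_-C_+$ with $C_\pm\in\G_\pm$ and $C_-|_{\lambda=\infty}=I$. Then $C_-(0)=I$ and $C_-^{-1}\partial_zC_-=\tilde a_0f_0+\tilde a_1f_1$, where $\tilde a_k/a_k$ is a unit. Since $M(z,0)=g_-\omega_rC_-C_+$, \eqref{eq:T} and (F3) show that $l_k$ is the multiplicity of $T_k(\omega_rC_-)$.

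Write $C_-\epsilon_j=\sum_{i\le j}c_{ij}(z)\epsilon_i$. Then $c_{jj}=1$ and $c_{ij}'=\tilde a_jc_{i,j-1}$ for $i<j$. Choose $h:\Z\to\Z$ with $h(j)-h(j-1)=\mu_j$. Then $c_{ij}$ has order $h(j)-h(i)$, and its leading coefficient depends only on the leading terms of $\tilde a_0,\tilde a_1$.

Recall that $\omega_r\epsilon_i=\pm\epsilon_{\omega(i)}$ with $\omega(i)=i+(-1)^ir$. Fix a large integer $j_0$, and put $I_k=\{i<j_0:\omega(i)\ge k\}$. The operator $T_k(\omega_rC_-)$ is block triangular. One diagonal block is equivalent to the invertible operator $T_{j_0}(C_-)$, and the other to the finite square matrix $(c_{ij})$ with $i\in I_k$, $k\le j<j_0$. The determinant of this matrix has order at least
\[
l_k^*=\sum_{k\le j<j_0}h(j)-\sum_{i\in I_k}h(i).
\]
Replace $\tilde a_0,\tilde a_1$ by their leading terms. The coefficient of $z^{l_k^*}$ is unchanged, and the determinant becomes exactly this one term. By Lemma \ref{lem:line}, applied to the new loop $\omega_rC_-$, it is not zero. So $l_k=l_k^*$.

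Finally, for $k=k_1$ one checks that $\omega(k-n)=k$. Hence $l_k-l_{k+1}=h(k)-h(k-n)$, which is \eqref{eq:goal}.
\end{proof}

In particular, at depth one exactly one tau function vanishes, and at higher depth both do. They have no common factor, since their polygons have no common slope. So the points of depth at least two form a discrete set.

\subsection{Leading terms of the framing}
Put $A_i=za_id_i^{-2}$ and $B_i=wb_i$. For column vectors define
\[
\mathbf u\cdot\mathbf u'=\tfrac12(\mathbf u\mathbf u'^{\,t}+\mathbf u'\mathbf u^t)(E_{12}-E_{21}).
\]
If $\mathbf u\ne0$, then $\mathbf u\cdot\mathbf u$ is nonzero and nilpotent. From \eqref{eq:MC} we obtain $\NN=-F_0\cdot F_1$ and
\begin{align}
z\partial_zF_i&=\lambda^{-1}A_iF_{i+1},& w\partial_w(d_iF_i)&=\lambda B_{i+1}d_iF_{i+1},\label{eq:col}\\
z\partial_z\Psi_i&=\pm2\lambda^{-1}A_i\,F_{i+1}\cdot F_{i+1},& w\partial_w\Psi_i&=\pm2\lambda B_i\,F_i\cdot F_i.\label{eq:dPsi}
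\end{align}
For irrational $s$, the initial form of a meromorphic germ is a single Laurent monomial.

\begin{Lemma}\label{lem:frame}
Let $s\in(s_j,s_{j-1})$ be irrational, where $1\le j\le n+1$. Put $k=k_j$, $q=q_{j-1}-q_j$ and $\Gamma=\max(\alpha_j,s\beta_{j-1})>0$. Then the initial form of $F_{k+1}$ is $w^q\mathbf u$ with $\mathbf u\ne0$. That of $F_k$ is a nonzero multiple of
\[
z^{-\alpha_j}w^{-q}\mathbf u\quad\text{if }\alpha_j>s\beta_{j-1},\qquad\qquad w^{-\beta_{j-1}-q}\mathbf u\quad\text{otherwise}.
\]
Consequently
\begin{equation}\label{eq:val}
\begin{aligned}
v_s(z\partial_z\Psi_k)&=-\alpha_j,& v_s(z\partial_z\Psi_{k+1})&=\mu_0+\mu_1+\alpha_j-2\Gamma,\\
v_s(w\partial_w\Psi_{k+1})&=-s\beta_{j-1},& v_s(w\partial_w\Psi_k)&=s(\nu_0+\nu_1+\beta_{j-1})-2\Gamma.
\end{aligned}
\end{equation}
\end{Lemma}
\begin{proof}
Write $v=v_s$ and $\gamma_i=\min(v(A_i),v(B_{i+1}))$. The products $A_0A_1=z^2a_0a_1$ and $B_0B_1$ have positive valuation. So does $A_iB_i=-\DD\tau_i/\tau_i^2$, because the initial form of $\tau_i$ is a monomial. Hence $\gamma_0+\gamma_1>0$.

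The operators $z\partial_z$ and $w\partial_w$ do not lower $v$, so \eqref{eq:col} gives
\begin{equation}\label{eq:ineq}
v(F_i)\le v(F_{i+1})+\gamma_i.
\end{equation}
If this inequality is strict, then the initial form of $F_i$ is free of $z$ and that of $d_iF_i$ is free of $w$.

By Theorem \ref{thm:newton}, the $w$-exponent of $d_k$ is $q$. The exponents of $A_k$ and $B_{k+1}$ are $(-\alpha_j,-2q)$ and $(0,-\beta_{j-1}-2q)$. Thus $\gamma_k=-\Gamma-2sq$. If \eqref{eq:ineq} were strict for $i=k$, then $v(F_k)=-sq$, and
\[
v(F_k)+v(F_{k+1})>-2sq-\gamma_k=\Gamma>0.
\]
This contradicts $\det F=1$. So equality holds for $i=k$. As $\gamma_0+\gamma_1>0$, the inequality is then strict for $i=k+1$, which gives the initial form of $F_{k+1}$. The initial form of $F_k$ is read from the equation in \eqref{eq:col} at which the minimum $\gamma_k$ is attained. Substitution in \eqref{eq:dPsi} gives \eqref{eq:val}.
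\end{proof}

\section{The global Weierstra{\ss} type representation for integrable surfaces}\label{sc:global}
In this section $\rho$ is one of the involutions of Table \ref{table}. In the cases $(C,j)$ we assume that $D_2$ is the complex conjugate of $D_1$ and that $L(\bar z)=\rho(C(z))$, and we put $\MM=\{w=\bar z\}$. In the cases $(S,j)$ we assume that $D_1,D_2$ are symmetric about $\R$ and that $C(x),L(y)$ are $\rho$-fixed for real $x,y$, and we put $\MM=\mathfrak D\cap\R^2$. This includes the setting of \cite[Theorem 4.2]{K}. The set of points of positive depth in $\MM$ is
\[
\Sing=\MM\cap\{\tau_0\tau_1=0\}.
\]
It is closed, and it is nowhere dense because $\MM$ is totally real.

\subsection{The singular set}
\begin{Lemma}\label{lem:real}
After multiplying $\tau_0,\tau_1$ by a common constant, $\tau_{\pi k}=\bar\tau_k$ on $\MM$. Locally on $\MM\setminus\Sing$ there is a diagonal gauge $\tilde F$ of $F$ with $\rho\tilde F=\pm\tilde F$.
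\end{Lemma}
\begin{proof}
In the cases $(C,j)$ we have $\rho M=M^{-1}$ on $\MM$. Uniqueness of the factorization gives $\rho V_-=V_+$, $\rho\delta=\delta^{-1}$ and $\rho F=F\delta$. Hence $d_{\pi k}=\bar d_k$ and $b_{\pi k}m'_{\pi k}=\overline{a_km_k}$. If $\pi=\mathrm{id}$, take $\tilde F=F\diag(|d_0|^{1/2},|d_1|^{1/2})$. Otherwise take $\tilde F=F\delta^{1/2}$.

In the cases $(S,j)$, $\rho$ fixes $V_\pm$, $\delta$ and $F$. Hence $d_{\pi k}=\bar d_k$, $a_{\pi k}m_{\pi k}=\overline{a_km_k}$ and $b_{\pi k}m'_{\pi k}=\overline{b_km'_k}$.

In all cases \eqref{eq:dlog} and analyticity give $\tau_{\pi k}=c\bar\tau_k$ on $\MM$, with one constant $c$ of modulus one. Multiplication by $c^{-1/2}$ removes it.
\end{proof}

Thus $\tilde F^{-1}d\tilde F$ is $\rho$-fixed. By \cite[Theorem 3.3]{K}, the Sym formulas give the surfaces of Table \ref{table} on every component of $\MM\setminus\Sing$.

\begin{Theorem}\label{thm:set}
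In the cases $(C,3)$, $(S,1)$ and $(S,3)$, the set $\Sing$ is empty. In the other cases let $P\in\Sing$ have depth $n$, and use the notation of Theorem \ref{thm:newton}.
\begin{itemize}
\item[$(C,1),(C,4)$] The depth $n$ is odd. Put $k=k_{(n+1)/2}$ and $N=\mu_{k_1}+\dots+\mu_{k_n}$. Near $P$, the set $\Sing$ is the zero set of $\tau_k$. It consists of $N$ regular analytic arcs through $P$, whose tangents divide the plane into $2N$ equal angles. The function $\tau_{k+1}$ vanishes at most at $P$. In the case $(C,4)$, $k=1$.
\item[$(C,2)$] The depth $n$ is even, and $P$ is an isolated point of $\Sing$.
\item[$(S,2)$] There are $c_1,\dots,c_n\in\R^*$ such that the half-branches of $\Sing$ at $P$ correspond bijectively, and are asymptotic, to those of the curves $x^{\alpha_j}=c_jy^{\beta_j}$. On the branches of index $j$, the function that vanishes is $\tau_{k_j}$.
\end{itemize}
Every depth allowed by these statements occurs.
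\end{Theorem}
\begin{proof}
In the cases $(S,1)$ and $(S,3)$, Lemma \ref{lem:real} shows that $\tau_0$ and $\tau_1$ have the same Newton polygon at every point of $\MM$. By Theorem \ref{thm:newton}\,(2), $n\ge1$ is impossible.

In the case $(S,2)$ both functions have real coefficients. Their edge polynomials are real binomials, which have only simple nonzero roots. The claim follows from the Newton--Puiseux theorem.

In the cases $(C,j)$ we have $\tau_{\pi k}(z,w)=\overline{\tau_k(\bar w,\bar z)}$. So the polygon of $\tau_{\pi k}$ is the mirror image of that of $\tau_k$, and
\[
s_{n+1-j}=1/s_j,\qquad k_{n+1-j}=\pi k_j.
\]
As the $k_j$ alternate, $n$ is odd if $\pi=\mathrm{id}$, and even otherwise. If $n$ is even, no $s_j$ equals $1$. Then the lowest homogeneous parts of $\tau_0,\tau_1$ are monomials in $z,\bar z$, and $P$ is an isolated zero. This proves $(C,2)$.

Let $n$ be odd and $j=(n+1)/2$. Then $s_j=1$ and $\alpha_j=\beta_j=N$. With $\kappa=p_j=q_j$ and $\kappa'=p_{j+1}=q_{j-1}$, we have on $\MM$
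\begin{equation}\label{eq:homog}
\tau_k=|z|^{2\kappa'}\bigl(cz^N+\bar c\bar z^N+O(|z|^{N+1})\bigr),\qquad \tau_{k+1}=|z|^{2\kappa}\bigl(c''+O(|z|)\bigr),
\end{equation}
where $c''$ is real. Since $b_k=\varepsilon_k\bar a_k$, Theorem \ref{thm:newton}\,(2) gives
\[
N^2|c|^2=\varepsilon_k|\hat a|^2(c'')^2 .
\]
So $\varepsilon_k=1$. This excludes $(C,3)$ and forces $k=1$ in the case $(C,4)$.

Put $z=te^{i\theta}$ with $t\in\R$. The function $t^{-2\kappa'-N}\tau_k$ is analytic in $(t,\theta)$, and equals $2\re(ce^{iN\theta})$ at $t=0$. Its $2N$ zeros there are simple and equally spaced. The implicit function theorem gives $2N$ analytic graphs $\theta(t)$. The identification $(t,\theta)\sim(-t,\theta+\pi)$ pairs them into $N$ regular arcs.

For existence, take constant potentials and prescribe the values at $0$. Let $n$ be odd, and let $E\in\{E_{12},E_{21}\}$ satisfy $\rho(\lambda^{-n}E)=\lambda^nE^t$. Both choices do so for $\mathfrak c_1$, and one does for $\mathfrak c_4$. For $C(0)=I+\lambda^{-n}E$ we get
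\begin{equation}\label{eq:cells}
M(0,0)=(I-\lambda^nE^t)(I+\lambda^{-n}E)\in
\begin{cases}\omega_{-n}\G_+,&E=E_{21},\\ \omega_n\G_+,&E=E_{12}.\end{cases}
\end{equation}
For $\mathfrak c_2$, the choice $C(0)=\omega_l$ gives $M(0,0)=\pm\omega_{2l}$. For $\mathfrak s_2$, take $L(0)=I$ and $C(0)=\omega_r(i\sigma_3)^r$.
\end{proof}

\subsection{The surfaces near the singular set}
Below, $|\cdot|$ is any norm, and the spectral parameter is fixed.

\begin{Theorem}\label{thm:surf}
Let $P\in\Sing$ have depth $n$. The following hold near $P$ on $\MM\setminus\Sing$.
\begin{itemize}
\item[$(C,1)$] Let $k,N$ be as in Theorem \ref{thm:set}. Then $|\Theta|$ and $|\Psi_k|$ are at least $c_0|z|^{-N}$ for some $c_0>0$. If $n=1$, then $\Psi_{k+1}$ is analytic at $P$. If $n\ge3$, it is analytic on a punctured neighbourhood of $P$, and
\[
i\Psi_{k+1}=\re(cz^{-N'})\,\mathbf v+o(|z|^{-N'}),\qquad N'=N-\mu_0-\mu_1\ge1,
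\]
with $c\ne0$ and a lightlike vector $\mathbf v\neq0$.
\item[$(C,2)$] With $N=\alpha_{n/2+1}$, we have $i\Theta=\re(cz^{-N})\,\mathbf v+o(|z|^{-N})$, with $c\ne0$ and a lightlike vector $\mathbf v\ne0$.
\item[$(C,4)$] The surface converges at $P$ to a point of $\partial H^3$. So it extends to a continuous map $\MM\to H^3\cup\partial H^3$, under which $\Sing$ is the preimage of $\partial H^3$.
\item[$(S,2)$] The map $\Theta$ is unbounded. The map $\Psi_k$ is analytic at $P$ if $\tau_k(P)\ne0$, and unbounded otherwise.
\end{itemize}
\end{Theorem}
\begin{proof}
All statements on analyticity follow from Proposition \ref{prop:tau} and Theorem \ref{thm:set}.

\emph{The cases $(C,1)$ and $(C,4)$.} Let $j=(n+1)/2$. We have $\alpha_j=\beta_j=N$ and $\alpha_{j+1}=\beta_{j-1}=N'<N$. Apply Lemma \ref{lem:frame} with index $j$ for $s$ slightly above $1$, and with index $j+1$ for $s$ slightly below $1$. In both cases the initial exponent of $\psi_k=\tau_kF_k$ is $(p_{j+1},q_j)$, and that of $\psi_{k+1}$ is $(p_j,q_{j-1})$. Hence the lowest homogeneous parts are monomials. On $\MM$,
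\begin{equation}\label{eq:psi}
\psi_k=c_1z^{\kappa'}\bar z^{\kappa}\mathbf u+O(|z|^{\kappa+\kappa'+1}),\qquad
\psi_{k+1}=z^{\kappa}\bar z^{\kappa'}\mathbf u+O(|z|^{\kappa+\kappa'+1}),
\end{equation}
with $c_1\neq0$ and $\mathbf u\ne0$. By \eqref{eq:homog}, $\tau_0\tau_1=O(|z|^{2\kappa+2\kappa'+N})$.

In the case $(C,4)$, write $\Delta=\diag(\Delta_0,\Delta_1)$. Then
\[
\varPhi=\frac{\Delta_0\psi_0\psi_0^*+\Delta_1\psi_1\psi_1^*}{2|\tau_0\tau_1|}.
\]
By \eqref{eq:psi}, $\tr\varPhi\to\infty$ and $\varPhi/\tr\varPhi\to\mathbf u\mathbf u^*/\mathbf u^*\mathbf u$. This is convergence to an ideal point in the Klein model. A limit exists at every point of the nowhere dense set $\Sing$, so the extension is continuous.

In the case $(C,1)$, the formula $\NN=-\psi_0\cdot\psi_1/(\tau_0\tau_1)$ gives $|\NN|\ge c_0|z|^{-N}$. By \eqref{eq:dPsi}, $z\partial_z\Psi_{k+1}$ and $w\partial_w\Psi_{k+1}$ are nonzero constant multiples of
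\[
za_{k+1}\,\psi_k\cdot\psi_k/\tau_{k+1}^2\qquad\text{and}\qquad wb_{k+1}\,\psi_{k+1}\cdot\psi_{k+1}/\tau_{k+1}^2 .
\]
Since $2(\kappa-\kappa')=N-\mu_k$, the radial derivative is
\begin{equation}\label{eq:radial}
(z\partial_z+w\partial_w)\Psi_{k+1}=(c_2z^{-N'}+c_3\bar z^{-N'})\,\mathbf u\cdot\mathbf u+O(|z|^{1-N'}),\qquad c_2c_3\ne0 .
\end{equation}
Let $n\ge3$, so that $N'=\alpha_{j+1}\geq1$, and integrate along rays. Since $i\Psi_{k+1}$ takes values in $\R^{1,2}$, so does its leading term. Hence the nilpotent matrix $\mathbf u\cdot\mathbf u$ is a complex multiple of a real lightlike vector, and the stated formula follows. For every $n$ we thus have $\Psi_{k+1}=o(|z|^{-N})$. The bounds for $\Theta=\Psi_{k+1}\pm\NN$ and $\Psi_k=\Psi_{k+1}\pm2\NN$ follow, with a smaller $c_0$.

\emph{The case $(C,2)$.} Let $j=n/2+1$ and $k=k_j$. Then $s_j<1<s_{j-1}$ and $\alpha_j=\beta_{j-1}=N$. The lowest homogeneous parts of $\tau_0$ and $\tau_1$ are monomials, and by Lemma \ref{lem:frame} so is that of $\psi_{k+1}$. By \eqref{eq:dPsi}, $z\partial_z\Psi_k$ and $w\partial_w\Psi_{k+1}$ are nonzero multiples of $z^{-N}\mathbf u\cdot\mathbf u$ and $\bar z^{-N}\mathbf u\cdot\mathbf u$, up to $O(|z|^{1-N})$. Letting $s\to1$ in \eqref{eq:val} shows that the other two derivatives are $O(|z|^{2-N})$. So $\Theta=\frac12(\Psi_0+\Psi_1)$ satisfies \eqref{eq:radial} with $N$ in place of $N'$, and we conclude as before.

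\emph{The case $(S,2)$.} A meromorphic germ with $v_s<0$ for an irrational $s$ is unbounded along $y=x^s$ as $x\downarrow0$. If $\tau_k(P)=0$, then $k=k_j$ for some $1\le j\le n$, and \eqref{eq:val} gives $v_s(\Psi_k)\le-\alpha_j<0$. For $j=1$ we have $\Gamma=\alpha_1$, so $z\partial_z\Psi_{k_1+1}$ has larger valuation than $z\partial_z\Psi_{k_1}$. Hence $v_s(\Theta)\le-\alpha_1<0$.
\end{proof}

The small cell $\mathcal P_m$ of \cite{BRS} is the double coset, under the $\mathfrak c_1$-fixed group and $\G_+$, of $I+\lambda^{-m}E_{21}$ for odd $m$, and of $I+\lambda^{1-m}E_{12}$ for even $m$. The {\sc CMC} surface considered there is a constant multiple of $i\Psi_1$.

\begin{Corollary}\label{cor:BRS}
In the case $(C,1)$, let $C(P)\in\mathcal P_m$ with $m\ge2$. If $m\equiv2,3\pmod4$, the surface $i\Psi_1$ tends to infinity at $P$. If $m\equiv0,1\pmod 4$, it is analytic on a punctured neighbourhood of $P$, with leading term $\re(cz^{-N'})\mathbf v$ and $N'\geq1$. So the surface is bounded near a point of $\Sing$ only on $\mathcal P_1$. The points mapped to $\bigcup_{m\ge3}\mathcal P_m$ form a discrete set.
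\end{Corollary}
\begin{proof}
By \eqref{eq:cells}, $r=-m$ for odd $m$, and $r=m-1$ for even $m$. The middle index $k_n+(n-1)/2$ is odd exactly when $m\equiv2,3\pmod4$. Now apply Theorem \ref{thm:surf}. For $m\ge3$ the depth is at least three, and such points form a discrete set.
\end{proof}

\begin{Remark}\label{rem:deg}
The potentials of \cite{K} that we excluded have $a_1b_1$ without zeros, $M=I$ at the base point, and, say, $a_0\equiv0$. This forces $\pi=\mathrm{id}$. Proposition \ref{prop:tau} and Lemma \ref{lem:real} remain valid, since they need only one point of depth zero.

In the cases $(C,j)$ also $b_0\equiv0$, so $\tau_0$ is constant by \eqref{eq:dlog}. At a zero of $\tau_1$, \eqref{eq:hirota} gives $|\partial_z\tau_1|^2=\varepsilon_1|a_1|^2\tau_0^2$. So $\Sing$ is a regular curve or empty, and it is empty in the case $(C,3)$.

In the case $(S,2)$, $\tau_0$ depends only on $y$. Near a point, let $\tau_0$ have order $l$, and write $\tau_1=y^{l'}\tilde\tau$ with $\tilde\tau(x,0)\not\equiv0$. Then $\DD\tilde\tau$ is a unit times $xy^{2(l-l')+1}$, so $l'\le l$ and $x$ does not divide $\tilde\tau$. As in Step 1 of Theorem \ref{thm:newton}, $\tilde\tau$ is a unit, or its polygon is a single edge ending at $(1,0)$. Locally, $\Sing$ thus consists of the line $y=0$, if $l>0$, and at most one regular curve transverse to that line.
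\end{Remark}

\appendix
\section{Basic results for loop groups and Toeplitz operators}\label{app}
\subsection{Loop groups and loop algebras}
Put $\omega_r=\diag(\lambda^r,\lambda^{-r})$ for even $r$, and $\omega_r=\lambda^rE_{21}-\lambda^{-r}E_{12}$ for odd $r$.

\begin{Theorem}[\cite{PS}; see \cite{BRS,BS} for this form]\label{thm:birk}
The group $\G$ is the disjoint union of the cells $\G_-\omega_r\G_+$, $r\in\Z$. The cell $\G_-\G_+$ is open, and its normalized factors are unique and depend holomorphically on the loop.
\end{Theorem}
The theorem is usually stated on the unit circle. The factors of a loop holomorphic on $\C^*$ extend to $\C^*$.

The algebra $\mathfrak L$ is isomorphic to $\mathfrak{sl}(2,R)$ with $R=\C[\lambda^{\pm2}]$. Every linear or semi-linear automorphism induces one of the centroid $R$. As $R$ is a principal ideal domain, the $R$-linear automorphisms are conjugations by $GL(2,R)$. So the linear and the semi-linear automorphisms of $\mathfrak L$ are
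\begin{equation}\label{eq:aut}
X\mapsto g\,X(c\lambda^{\pm1})\,g^{-1}\qquad\text{and}\qquad X\mapsto g\,\overline{X(c\bar\lambda^{\pm1})}\,g^{-1},
\end{equation}
where $c\in\C^*$, $g\in GL(2,\C[\lambda^{\pm1}])$ and $g(-\lambda)=\sigma_3g(\lambda)\sigma_3$.

\subsection{Toeplitz operators}
Put $\epsilon_j=\lambda^j(1,0)^t$ for even $j$, and $\epsilon_j=\lambda^j(0,1)^t$ for odd $j$. These vectors form an orthonormal basis of a closed subspace of $L^2(S^1,\C^2)$, on which twisted loops act. We have
\[
e_j\epsilon_{j-1}=\epsilon_j,\qquad f_j\epsilon_j=\epsilon_{j-1},\qquad \omega_r\epsilon_j=\pm\epsilon_{j+(-1)^jr}.
\]
Let $H_k$ be the closed span of the $\epsilon_j$ with $j\ge k$, let $\Pi_k$ be the orthogonal projection onto it, and put $T_k(g)=\Pi_kg|_{H_k}$. Multiplication by $\lambda^2$ identifies $T_k$ with $T_{k+2}$. For $g_\pm\in\G_\pm$ the operators $T_k(g_\pm)$ are invertible, and
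\begin{equation}\label{eq:T}
T_k(g_-gg_+)=T_k(g_-)T_k(g)T_k(g_+).
\end{equation}
Counting basis vectors for $\omega_r$ shows that $T_k(g)$ is Fredholm of index zero, and that $\dim\ker T_0(g)+\dim\ker T_1(g)=|r|$ on $\G_-\omega_r\G_+$.

We use the following facts on holomorphic families $X$ of Fredholm operators of index zero \cite{GS,Si}.
\begin{itemize}
\item[(F1)] If a family on a disc is nowhere invertible, then on some smaller disc its kernels contain a nonzero holomorphic vector.
\item[(F2)] If $X-1$ is holomorphic in the trace norm, then $\det X$ and $(\det X)X^{-1}$ are holomorphic. The determinant vanishes exactly where $X$ is not invertible, and elsewhere $d\log\det X=\tr(X^{-1}dX)$.
\item[(F3)] A family in one variable has a multiplicity at each point, which is the order of the determinant in the situation of (F2). It is unchanged by holomorphic invertible factors, and additive over the diagonal blocks of a block triangular family.
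\end{itemize}

\end{document}
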